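\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\remark}{\medskip\noindent{\bf Remark:} }
\newcommand{\conclusion}{\medskip\noindent{\bf Conclusion of the proof:} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Deterministic randomness extraction from stationary Santha--Vazirani sources.}
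\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Santha and Vazirani proved that no function turns every sequence of slightly unpredictable bits into one almost fair bit. We show that this obstruction disappears when the sequence is stationary, with no assumption on its memory or on its mixing properties. The best total variation error for extracting $m$ bits from $n$ symbols has exact order $\sqrt{\min(2^m,n)}/n$, at every rate below the smallest admissible entropy. If the output must also be independent of the past, side information included, the exact order is $n^{-1/2}$. Both orders are attained in polynomial time. For arbitrary stationary processes, we also prove a leftover hash lemma without seed, which yields an oracle inequality with leading constant $1$.
\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be consecutive symbols emitted by a source with unknown law on a finite alphabet $A$. We look for a function $f:A^n\to\{0,1\}^m$ such that $f(X_1,\dots,X_n)$ is close to uniform in total variation. No auxiliary randomness, or seed, is available. Such a function is called a deterministic extractor, and the basic question is to know which classes of sources admit one.

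The first positive answer is due to von Neumann \cite{vN51}, for a coin of unknown bias. Elias \cite{El72} and Blum \cite{Bl86} treated Markov chains, Seroussi \& Weinberger \cite{SW15} chains of unknown finite order, and Kamp {\it et al.} \cite{KRVZ} sources generated in small space. All these results limit the memory of the source.

Santha \& Vazirani \cite{SV86} introduced a model with unlimited memory. They only ask that each bit, given the previous ones, equals $1$ with a probability in $[1/2-\delta,1/2+\delta]$. They proved that every function $f:\{0,1\}^n\to\{0,1\}$ has bias at least $\delta$ on some source of this type. Chor \& Goldreich \cite{CG88} extended the model to blocks. Beigi, Etesami \& Gohari \cite{BEG17} allowed the conditional laws to range over a given set of dice, and showed that extraction is impossible when the convex hull of the dice has full dimension. The classification was completed by Beigi {\it et al.} \cite{BBEG}.

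The usual ways around this impossibility add a resource: a short seed (see Vadhan \cite{Va12}), a second independent source \cite{CG88}, or quantum devices (Colbeck \& Renner \cite{CR12}). Without such a resource one can still condense the source (Gavinsky \& Pudl\'ak \cite{GP19}, Doron {\it et al.} \cite{DMOZ}), but the output stays at a constant distance from uniform.

The adversary of \cite{SV86} knows at which time the extractor starts to read. In information theory and in statistics, sources are instead usually assumed to be stationary. This assumption does not limit the memory: a stationary source may be a Markov chain of order much larger than $n$, designed against $f$. It is therefore natural to ask whether the theorem of Santha \& Vazirani survives stationarity and, if it does not, what the best error is. Restricted adversaries and the trade-off between output length and error are among the directions listed in \cite{BEG17}, but we have not found the stationary case treated in print.

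In this article we answer both questions. Stationary sources are extractable if and only if no die is deterministic. When the set of dice has full dimension, the minimax error has order
$$\frac{\sqrt{2^m\wedge n}}{n}$$
for all output lengths $m$ up to any rate smaller than the least entropy of a die. In particular one bit can be extracted with bias of order $1/n$, and no better. If independence from the past is also required, the order is $n^{-1/2}$. The idea is to compute sparse markers from the source. By stationarity, the position of the observation window relative to the markers acts as a seed.

We then drop the unpredictability assumption. When the law of the source is known, the best error is governed by the law of the information content of $X_1,\dots,X_n$ (Vembu \& Verd\'u \cite{VV95}, Han \cite{Ha03}). Hayashi \cite{Ha08} attained this benchmark to second order for i.i.d.\ sources of unknown law. For general stationary sources, the universal generators of Visweswariah {\it et al.} \cite{VKV98} and Garivier \cite{Ga26} have an entropy deficiency $o(n)$, which gives no bound in total variation. We prove that one function matches the benchmark for every aperiodic stationary source, up to a number of output bits that may grow as slowly as we wish.

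Section 2 defines the sources, the risks and the extractor. The upper bounds for Santha--Vazirani sources are stated in Section 3 and the oracle inequality in Section 4. Section 5 contains the lower bounds and the minimax rates. All proofs are in Section 6, and the classical tools they use are recalled in Section 7.

\section{Preliminaries}
\subsection{Notation.}
The alphabet is $A=\{0,\dots,a-1\}$ with $a\geq2$, and $x_s^t=(x_s,\dots,x_t)$. Logarithms, entropies $H$ and Kullback divergences $\KL$ are in base $2$. We write $d(P,Q)=\max_T|P(T)-Q(T)|$, and $U_m$ denotes the uniform law on $\{0,1\}^m$. For a random variable $Z$ with values in $\{0,1\}^m$ and a $\sigma$-algebra $\G$, let
$$\err(Z)=d(\p_Z,U_m),\qquad \err(Z|\G)=\E\, d(\p_{Z|\G},U_m).$$
By convexity, $\err(Z|\G)$ is nondecreasing in $\G$.

\subsection{Unpredictable sources.}
\subsubsection{Definitions and assumptions}
Let $\D$ be a nonempty compact convex set of probabilities on $A$, called dice. A {\it stationary $\D$-source} is a stationary process $(X_t,\xi_t)_{t\in\Z}$, with $X_t\in A$ and $\xi_t$ in an arbitrary measurable space, such that
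$$\p_{X_{t+1}|\F_t}\in\D\quad\text{a.s.,}\qquad\text{where }\F_t=\sigma(X_s,\xi_s,\ s\leq t).$$
The variables $\xi_t$ represent the side information of an adversary. They may be constant, and the extractor never sees them. Ergodicity is not assumed. Set
$$h=\min_{p\in\D}H(p),\qquad \alpha=1-\max_{p\in\D}\max_{x\in A}p(x).$$
We use two assumptions, the second one for lower bounds only.

\smallskip\noindent
{\bf [U]} Unpredictability: $\D$ contains no point mass. Equivalently $\alpha>0$, or $h>0$.\\
{\bf [F]} Full dimension: $\D$ has nonempty interior in the simplex of probabilities on $A$.

\subsubsection{Properties}
A law on $A^\ell$ is a {\it $\D$-law} if the conditional law of each coordinate given the previous ones belongs to $\D$. Under a $\D$-law, the conditional law of a block given all earlier coordinates is again a $\D$-law. Since $\D$ is compact and convex, for a stationary $\D$-source the conditional law of $X_{t+1}^{t+\ell}$ given $\F_t$ is almost surely a $\D$-law.

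\subsubsection{Examples}
{\bf [SV]} $A=\{0,1\}$ and $\D=\{p:|p(1)-1/2|\leq\delta\}$, with $0<\delta<1/2$. Here $h$ is the binary entropy of $1/2-\delta$.\\
{\bf [CG]} $A=\{0,1\}^b$ and $\D=\{p:\max_x p(x)\leq2^{-k}\}$, with integers $0<k<b$. Here $h=k$.\\
Both examples satisfy {\bf [U]} and {\bf [F]}. The model of \cite{BEG17} corresponds to a polytope $\D$.

\subsection{The extractor}
Assume {\bf [U]}. Fix a rational number $\beta\in(0,\alpha/a]$ and let $\lambda=1+\beta$. To $x\in A^{\Z}$ we associate sets $\M_i\subset\Z$, starting from $\M_0=\Z$. A point $t\in\M_i$, with predecessor $t^-$ in $\M_i$, is {\it deleted} if
$$t-t^-\leq\lambda^i\quad\text{and}\quad x_{t+1}<x_{t^-+1}.$$
We then set $\M_{i+1}=\{t+1:\ t\in\M_i\text{ is not deleted}\}$. Given an integer $L\geq a/\beta$, the set of {\it markers} is $\M=\M_i$, where $i$ is the largest integer with $a\lambda^i\leq\beta L$. We check in Section 6.2 that consecutive markers are at distance at most $L$, and that the event $\{t\in\M\}$ depends only on $x_{t-L+1}^t$.

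Write $n=3L+\ell$ with $\ell\geq L$. Let $\tau$ be the first marker in $[2L,\infty)$, let $\tau^-$ be the previous marker, and put
$$S=\tau-2L,\qquad G=\tau-\tau^-.$$
Then $0\leq S<G\leq L$, and $(S,G)$ is a function of $x_1^{3L}$. Let $E_0,\dots,E_{\ell-1}:A^\ell\to\{0,1\}^m$ be maps, to be specified in Section 6.2. Identify $\{0,1\}^m$ with $\Z/M\Z$, where $M=2^m$. Our extractors are
\begin{equation}\label{ext}
f(x_1^n)=E_S(x_{\tau+1}^{\tau+\ell}),\qquad
\tilde f(x_1^n)=\begin{cases}S \bmod M&\text{if }S<M\lfloor G/M\rfloor,\\ f(x_1^n)&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Minimax risks and oracles}
The minimax risks are
$$\Risk(n,m)=\min_f\sup\err(f(X_1^n)),\qquad \Risk^c(n,m)=\min_f\sup\err(f(X_1^n)|\F_0),$$
where $f$ ranges over all maps $A^n\to\{0,1\}^m$ and the suprema are over all stationary $\D$-sources.

For a single stationary process with law $P$, let $P_n$ be the law of $X_1^n$ and let $\iota_n=-\log P_n(X_1^n)$. An oracle who knows $P$ achieves the error $\err^*_P(n,m)=\min_f\err(f(X_1^n))$. At most $2^{m-\gamma}$ words have probability at least $2^{\gamma-m}$. Testing the output on the image of these words gives the classical bound (see \cite{Ha03})
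\begin{equation}\label{conv}
\err^*_P(n,m)\geq\p(\iota_n\leq m-\gamma)-2^{-\gamma},\qquad\gamma\geq0.
\end{equation}

\section{Results for Santha--Vazirani sources}
\begin{theo}\label{main}
Assume {\bf [U]} and let $0<R<h$. There is a constant $C$, depending only on $\D$ and $R$, with the following property. For all $n$ and all $1\leq m\leq Rn$, there exist $f,\tilde f:A^n\to\{0,1\}^m$, computable in time polynomial in $n$, such that every stationary $\D$-source satisfies
\begin{align}
\err(f(X_1^n)|\F_0)&\leq\frac C{\sqrt n},\label{upc}\\
\err(\tilde f(X_1^n))&\leq C\,\frac{\sqrt{2^m\wedge n}}{n}.\label{up}
\end{align}
\end{theo}

\remark
Assumption {\bf [U]} is necessary, since otherwise a constant sequence is a stationary $\D$-source. Without stationarity, the error under {\bf [F]} is bounded below by a constant, even for $m=1$ \cite{SV86,BEG17}. The bounds are uniform over the class: they involve no memory length, no mixing coefficient and no rate in the ergodic theorem.

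\remark
For one bit, the proof shows that the parity of $S$ already has error $O(1/n)$. It is computed with $O(n\log n)$ operations on integers.

\remark
Inequality (\ref{upc}) says that the output is almost uniform given everything the adversary knew at time $0$. This is randomness amplification, obtained here by classical means. There is no conflict with the classical impossibility discussed in \cite{CR12}, because we require the source and the side information to be jointly stationary.

\section{Results for general stationary sources}
\subsection{A coding distribution}
Enumerate as $Q^{(1)},Q^{(2)},\dots$ the Markov chains of finite order on $A$ with uniform initial law and positive rational transition probabilities, $Q^{(1)}$ being i.i.d.\ uniform. Let $Q=\sum_j2^{-j}Q^{(j)}$ and let $Q_k$ be its marginal on $A^k$. An integer $1\leq p\leq n$ is a period of $u\in A^n$ if $u_{i+p}=u_i$ for all $i\leq n-p$. Define
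$$\omega(u)=1\wedge\max_{p\text{ period of }u}\left(\frac1p\log\frac{8p(p+1)}{Q_p(u_1^p)}\right)^{1/2}.$$
For a stationary process with law $P$, let $w_t=X_t^{t+n-1}$, and let $B_n$ be the event that two of the words $w_1,\dots,w_n$ are equal. The remainder term of our inequality is
$$\Delta_n(P)=\left(\frac{\KL(P_{2n-1},Q_{2n-1})+3}{n}\right)^{1/2}+\E\left(\frac{\1_{B_n}}n\sum_{t=1}^n\omega(w_t)\right).$$
Its second part is at most $\p(B_n)$. We say that $P$ is aperiodic if the sequence $X_1,X_2,\dots$ is almost surely not periodic.

\subsection{The oracle inequality}
\begin{theo}\label{oracle}
Let $n\geq1$ and $\bar m=\lceil n\log a\rceil$. There exists $\varphi:A^n\to\{0,1\}^{\bar m}$ whose first $m$ bits $\varphi_m$ satisfy, for every stationary process, all $1\leq m\leq\bar m$ and all $\gamma\geq0$,
\begin{equation}\label{lhl}
\err(\varphi_m(X_1^n))\leq\p(\iota_n<m+\gamma)+4\cdot2^{-\gamma/2}+\Delta_n(P).
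\end{equation}
Consequently, for every integer $k\geq0$,
\begin{equation}\label{orin}
\err(\varphi_m(X_1^n))\leq\err^*_P(n,m+3k)+5\cdot2^{-k}+\Delta_n(P).
\end{equation}
Moreover $\Delta_n(P)\to0$ for every aperiodic stationary $P$.
\end{theo}

\remark
Up to a constant, the first two terms of (\ref{lhl}) are those of the leftover hash lemma (Lemma \ref{hash}), which needs an independent uniform seed. The price for removing the seed is essentially the square root of the coding redundancy per symbol. The theorem covers nonergodic sources and sources of zero entropy.

\remark
Neither theorem contains the other. The term $\Delta_n(P)$ is not uniformly small over the stationary $\D$-sources, whereas Theorem \ref{main} does not adapt to the entropy of the source. Theorem \ref{oracle} is an existence result, and we do not claim that $\varphi$ can be computed efficiently.

\section{Minimax results}
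\subsection{Lower bounds}
\begin{prop}\label{low}
Assume {\bf [F]}. There is $c>0$, depending only on $\D$, such that for all $n\geq4$ and $m\geq1$,
$$\Risk(n,m)\geq c\,\frac{\sqrt{2^m\wedge n}}n,\qquad\Risk^c(n,m)\geq\frac c{\sqrt n}.$$
\end{prop}

\subsection{Minimax rates of extraction}
\begin{prop}\label{rates}
Assume {\bf [U]} and {\bf [F]}. If $0<R<h$, then uniformly in $n\geq4$ and $1\leq m\leq Rn$,
$$\Risk(n,m)\asymp\frac{\sqrt{2^m\wedge n}}n,\qquad\Risk^c(n,m)\asymp\frac1{\sqrt n}.$$
If $R>h$ and $m\geq Rn$, both risks tend to $1$.
\end{prop}

\begin{prop}\label{second}
Let $P$ be an aperiodic stationary process such that $(\iota_n-nh_P)/(\sigma\sqrt n)$ converges in law to a standard Gaussian, for some $0<h_P<\log a$ and $\sigma>0$. Let $m=nh_P+y\sigma\sqrt n+o(\sqrt n)$. Then $\err(\varphi_m(X_1^n))$ and $\err^*_P(n,m)$ both converge to $\Phi(y)$, where $\Phi$ is the Gaussian distribution function.
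\end{prop}

\remark
Proposition \ref{second} extends the universal second order result of \cite{Ha08} from i.i.d.\ sources to stationary sources whose information content obeys the central limit theorem.

\section{Proofs.}
\subsection{Proofs of the minimax results.}
\begin{proof}[Proof of Proposition \ref{low}]
By {\bf [F]}, there are a probability $p$ with full support and $\delta\in(0,1)$ such that $\D$ contains every probability $p'$ with $\frac{1-\delta}{1+\delta}\leq p'/p\leq\frac{1+\delta}{1-\delta}$. Let $\E_0$ be the expectation for the i.i.d.\ source with marginal $p$.

Let $N\geq2n$ and let $\phi:A^N\to[-1,1]$ satisfy $\E_0\phi(X_1^N)=0$. As in Reingold {\it et al.} \cite{RVW}, we use the tilted laws $(1\pm\delta\phi)p^{\otimes N}$, which are $\D$-laws by the choice of $\delta$. Concatenate independent blocks with one of these two laws and shift the result by an independent uniform phase. Let $\xi_t$ be the position of $t$ in its block. This gives two stationary $\D$-sources, with expectations $\E_+$ and $\E_-$. For a function $\Psi$ of $X_1^N$ with $\E_0\Psi=0$, we shall choose
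\begin{equation}\label{phi}
\phi=\tfrac12(\sgn\Psi-\E_0\,\sgn\Psi),\qquad\text{so that}\qquad\E_0(\phi\Psi)=\tfrac12\E_0|\Psi|.
\end{equation}

{\it The risk $\Risk$.} Discarding output bits does not increase the error, so it is enough to treat $2\leq M=2^m\leq n/2$. Let $f$ have error at most $\epsilon$ on all stationary $\D$-sources. We may assume $\epsilon\leq1/4$. For $T\subset\{0,1\}^m$, put $F_j=\1_T(f(X_j^{j+n-1}))$. Averaging over the phase,
$$\E_\pm F_1=\frac1N\,\E_0\Big[\big(1\pm\delta\phi(X_1^N)\big)\big(1\pm\delta\phi(X_{N+1}^{2N})\big)\sum_{j=1}^NF_j\Big].$$
Subtract the two identities and shift the term containing $\phi(X_{N+1}^{2N})$ by $N$. The windows which do not meet $[1,N]$ contribute zero. We get
$$\E_+F_1-\E_-F_1=\frac{2\delta}N\,\E_0(\phi\Psi_T),\qquad\Psi_T=\sum_{j=2-n}^N\big(\E_0(F_j|X_1^N)-\E_0F_j\big).$$
The left side is at most $2\epsilon$, so (\ref{phi}) gives $\E_0|\Psi_T|\leq2N\epsilon/\delta$ for every $T$.

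Write $\Psi_z=\Psi_{\{z\}}$. Since $\sum_z\Psi_z=0$, we have $2\Psi_T=\sum_{z\in T}\Psi_z-\sum_{z\notin T}\Psi_z$. Average over all sets $T$. By the inequalities of Khintchine and Cauchy--Schwarz, the average of $|\Psi_T|$ is at least $(8M)^{-1/2}\sum_z|\Psi_z|$. Hence
\begin{equation}\label{sumz}
\sum_z\E_0|\Psi_z|\leq 6\sqrt M\,N\epsilon/\delta.
\end{equation}

We bound the left side from below by using that counts are integers. Let $\mu_z$ be the probability that $f(X_1^n)=z$ under the i.i.d.\ source. In $\sum_j\E_0(F_j|X_1^N)$, the windows contained in $[1,N]$ contribute an integer. The other windows contribute a function of $X_1^{n-1}$ plus a function of $X_{N-n+2}^N$. These two functions do not depend on $N$, and the two words are independent. Therefore
$$\Psi_z\equiv\zeta_z-(N+n-1)\mu_z\pmod 1,$$
where the law of $\zeta_z$ is the same for all $N\geq2n$. Using $2\pi|y|\geq1-\cos(2\pi y)$ and summing a geometric series, we obtain, for $0<\mu_z<1$,
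\begin{equation}\label{avg}
\frac1n\sum_{N=2n}^{3n-1}\E_0|\Psi_z|\geq\frac1{2\pi}\Big(1-\frac1{n\sin(\pi\mu_z)}\Big).
\end{equation}
Since $\epsilon\leq1/4$, all $\mu_z$ are at most $3/4$, and at least $M/2$ of them are at least $1/(2M)$. For these, $\sin(\pi\mu_z)\geq2(\mu_z\wedge(1-\mu_z))\geq1/M\geq2/n$, so the right side of (\ref{avg}) is at least $1/(4\pi)$. Averaging (\ref{sumz}) over $N$ gives $M/(8\pi)\leq18\sqrt M\,n\epsilon/\delta$, which is the first bound.

{\it The risk $\Risk^c$.} It is enough to treat $m=1$. Let $f$ have conditional error at most $\epsilon\leq1/4$ on all stationary $\D$-sources. Take $N=2n$ and now put $F_j=(-1)^{f(X_j^{j+n-1})}$. As $|\E_0F_j|\leq1/2$, Khintchine's inequality provides signs $e_j$ such that $\Psi=\sum_{j=1}^ne_j(F_j-\E_0F_j)$ satisfies $\E_0|\Psi|\geq\sqrt{n/8}$. Choose $\phi$ by (\ref{phi}). The phase is $\F_0$-measurable. Keeping only the phases for which the window starts at a position $j\leq n$ of a block, we get
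$$\frac1N\sum_{j=1}^n\big|\E_0[(1\pm\delta\phi)F_j]\big|\leq2\epsilon.$$
It follows that $\delta\sqrt{n/8}\leq2\delta\,\E_0(\phi\Psi)\leq\sum_{j\leq n}|2\delta\,\E_0(\phi F_j)|\leq4N\epsilon=8n\epsilon$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{rates} and \ref{second}]
The case $R<h$ follows from Theorem \ref{main} and Proposition \ref{low}. For $R>h$, apply (\ref{conv}) with $\gamma=\log n$ and the law of large numbers to an i.i.d.\ source whose marginal lies in $\D$ and has entropy $h$. Proposition \ref{second} follows from (\ref{conv}) and (\ref{lhl}) with $\gamma=\log n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
The argument has three steps.
\begin{enumerate}
\item The markers are stopping times, their gaps are at most $L$, and their density is $O(1/L)$ for every source (Claim 1).
\item We build maps $E_s$ such that the errors of any $k$ of them add up to $O(\sqrt k)$ under every $\D$-law (Claim 4). To lose no logarithm, we first condense a part of the source (Claims 2 and 3).
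\item By stationarity, the error of the extractor is at most the density of the markers times the sum of the errors over one gap.
\end{enumerate}
Markers are a classical tool of ergodic theory, see Keane \& Smorodinsky \cite{KS77}. Merging only the gaps shorter than a geometric threshold is the idea of restricted recompression (Kociumaka {\it et al.} \cite{KRRW}). Claims 2 and 3 are a version of the two-level expander walk of Doron {\it et al.} \cite{DMOZ}. We prove them because we need a bound for all sets, with no additive error. Hashing earlier blocks with a seed taken from a later block is block source extraction \cite{CG88,NZ96}.

\claim{1} {\it Consecutive markers are at distance at most $L$, and the event $\{t\in\M\}$ depends only on $x_{t-L+1}^t$. For every stationary $\D$-source,}
$$\rho:=\p(0\in\M)\leq\frac{4a}{\beta^3L}.$$
\begin{proof}[Proof of Claim 1]
Let $L_0=1$ and $L_{i+1}=L_i+a\lfloor\lambda^i\rfloor$, so that $L_i\leq a\lambda^i/\beta$. We prove the first two assertions for $(\M_i,L_i)$ by induction. The symbols $x_{t+1}$ decrease strictly along consecutive deleted points, so at most $a-1$ consecutive points are deleted. Each of them is within $\lfloor\lambda^i\rfloor$ of its predecessor. The gaps of $\M_{i+1}$ are thus at most $L_i+(a-1)\lfloor\lambda^i\rfloor$. The event $\{t+1\in\M_{i+1}\}$ is determined by $\M_i\cap[t-\lfloor\lambda^i\rfloor,t]$ and by $x_{t-\lfloor\lambda^i\rfloor+1}^{t+1}$. It therefore depends on the last $L_i+\lfloor\lambda^i\rfloor+1\leq L_{i+1}$ symbols up to time $t+1$.

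The construction commutes with the shift, so $\rho_i=\p(t\in\M_i)$ does not depend on $t$. Call $t\in\M_i$ a change if $X_{t+1}\neq X_{t^-+1}$, and a descent if $X_{t+1}<X_{t^-+1}$. Both $\{t\in\M_i\}$ and $X_{t^-+1}$ are known at time $t$. Hence $t$ is a change with probability at least $\alpha\rho_i$. A finite string over $A$ with $k$ descents has at most $(a-1)(k+1)$ ascents, hence at most $ak+a$ changes. Taking expectations on a long interval, we see that $t$ is a descent with probability at least $\alpha\rho_i/a\geq\beta\rho_i$. The points of $\M_i$ with $t-t^->\lambda^i$ have density at most $\lambda^{-i}$. Therefore
$$\rho_{i+1}\leq(1-\beta)\rho_i+\lambda^{-i},\qquad\text{so}\qquad\lambda^{i+1}\rho_{i+1}\leq(1-\beta^2)\lambda^i\rho_i+2.$$
By induction, $\lambda^i\rho_i\leq2/\beta^2$. Finally, the index defining $\M$ satisfies $\lambda^i\geq\beta L/(2a)$.
\end{proof}

A map $\kappa$ from a set $A^k$ to a finite set $V$ is called {\it $(C,c)$-spreading} if, under every $\D$-law,
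$$\p(\kappa\in T)\leq C\,(|T|/|V|)^c\quad\text{for all }T\subset V.$$

\claim{2} {\it There are $C_1\geq1$ and $c_1\in(0,1/2]$, depending only on $\D$, such that for every integer $W\geq1$ there exists a $(C_1,c_1)$-spreading map with values in $\{1,\dots,W\}$.}
\begin{proof}[Proof of Claim 2]
Define $c_1$ by $a^{-2c_1}=1-\alpha$. Choose $b$ so large that $K=a^b$ satisfies
$$\theta:=2^{-c_1}+6K^{-c_1}<1.$$
Given the past, each value of a block of length $b$ has probability at most $K^{-2c_1}$. Define $\sigma<1/2$ by $6K^7\sigma^4=1/3$.

We first find permutations $(\pi_y)_{y\in A^b}$ of $\{1,\dots,W\}$ such that, whenever $|T|\leq\sigma W$, the set
$$T'=\{w:\ \pi_y(w)\in T\text{ for at least $7$ values of }y\}$$
has at most $|T|/2$ elements. Draw the $\pi_y$ independently and uniformly. Suppose that the property fails for $T$, and let $r=\lceil|T|/2\rceil$, so that $1\leq r\leq\sigma W$. Then there are a set of $r$ points $w$, a set of $2r$ targets, and $7r$ pairs $(w,y)$ such that $\pi_y(w)$ is a target. For a given $r$, this has probability at most
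$$\binom Wr\binom W{2r}\binom{Kr}{7r}\Big(\frac{2r}W\Big)^{7r}\leq\big(6K^7(r/W)^4\big)^r\leq3^{-r}.$$
The sum over $r\geq1$ is less than $1$, so suitable permutations exist.

Cut the input into blocks $Y_1,Y_2,\dots$ of length $b$, and set $v_0=1$, $v_{t+1}=\pi_{Y_{t+1}}(v_t)$. We show that $\p(v_t\in T)\leq\Lambda_t|T|^{c_1}$ for all $T$, where $\Lambda_t=\theta^t\vee(\sigma W)^{-c_1}$. This is trivial if $t=0$ or $|T|>\sigma W$. Otherwise let $T''=\bigcup_y\pi_y^{-1}(T)$, which has at most $K|T|$ elements. By induction,
$$\p(v_{t+1}\in T)\leq\p(v_t\in T')+6K^{-2c_1}\p(v_t\in T'')\leq\theta\Lambda_t|T|^{c_1}\leq\Lambda_{t+1}|T|^{c_1}.$$
For $t$ large enough, $v_t$ is thus $(\sigma^{-c_1},c_1)$-spreading.
\end{proof}

\claim{3} {\it There are $C_2,c_2>0$ and an integer $b_0$, depending only on $\D$, such that for every $k\geq1$ there exists a $(C_2,c_2)$-spreading map $\kappa:A^{b_0k}\to\{0,1\}^{2k}$, computable in time polynomial in $k$.}
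\begin{proof}[Proof of Claim 3]
Let $c_2=c_1/4$. Choose $j$ so that $\vartheta=(5\sqrt2/8)^j$ satisfies $2C_1\vartheta^{2c_2}\leq1/2$, and let $W=8^j$. Let $\kappa_0:A^{b_0}\to\{1,\dots,W\}$ be given by Claim 2. It is a fixed finite table. On $V=\{0,1\}^{2k}$, let $\Gamma:V\times\{1,\dots,W\}\to V$ be the neighbour map of the $j$-th power of the graph of Lemma \ref{exp}. Cut the input into blocks $Y_1,\dots,Y_k$ of length $b_0$, and set $v_0=0$, $v_{t+1}=\Gamma(v_t,\kappa_0(Y_{t+1}))$.

Suppose that $v_t$ is $(\Lambda_t,c_2)$-spreading. This holds for $t=0$ with $\Lambda_0=2^k$. Let $T\subset V$ have density $s$, and let $\chi(v)$ be the fraction of the indices $w$ with $\Gamma(v,w)\in T$. By Lemma \ref{exp} and Chebyshev's inequality, the set $\{\chi>s+y\}$ has density at most $\vartheta^2s/y^2$. Since $\chi^{c_1}\leq s^{c_1}+(\chi-s)_+^{c_1}$, we get
\begin{align*}
\p(v_{t+1}\in T)\leq C_1\E\,\chi(v_t)^{c_1}
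&\leq C_1s^{c_1}+C_1\int_0^1c_1y^{c_1-1}\Lambda_t\Big(\frac{\vartheta^2s}{y^2}\Big)^{c_2}dy\\
&=C_1s^{c_1}+2C_1\vartheta^{2c_2}\Lambda_ts^{c_2}\leq(C_1+\Lambda_t/2)\,s^{c_2}.
\end{align*}
We can thus take $\Lambda_{t+1}=C_1+\Lambda_t/2$, and $\kappa=v_k$ is $(2C_1+1,c_2)$-spreading.
\end{proof}

\claim{4} {\it Let $0<R_0<h$. There is a constant $C_3$ such that, for all large $\ell$ and all $1\leq m\leq R_0\ell$, there exist maps $E_0,\dots,E_{\ell-1}:A^\ell\to\{0,1\}^m$, computable in time polynomial in $\ell$, with the following property. For every $Y$ with a $\D$-law and every $I\subset\{0,\dots,\ell-1\}$,}
$$\sum_{s\in I}\err(E_s(Y))\leq C_3\sqrt{|I|}.$$
\begin{proof}[Proof of Claim 4]
Fix $R_0<R_1<R_2<R_3<h$ and an even integer $q\geq2/c_2$. Let $J_0=b_0qa$ and fix an integer $J$ with $JR_1>(J+J_0)R_0$. Put
$$u=\lfloor\ell/(J+J_0)\rfloor,\qquad r=\lceil u\log a\rceil,\qquad v=\lceil R_1u\rceil\leq r.$$
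For $\ell$ large we have $Jv\geq m$ and $2^r\geq\ell$. We regard $A^u$ and $\{0,\dots,\ell-1\}$ as subsets of the field $\FF=\FF_{2^r}$, itself identified linearly with $\{0,1\}^r$.

Read from $Y$ consecutive blocks $Y_1,\dots,Y_J$ of length $u$, followed by a block $Y'$ of length $b_0qr/2\leq J_0u$. Claim 3 with $k=qr/2$ gives $\kappa(Y')\in\FF^q$, which we view as a polynomial of degree less than $q$. Let $Z_s$ be its value at $s$. Writing $[z]_v$ for the first $v$ bits of $z$, we define $E_s(Y)$ as the first $m$ bits of
$$\big([Z_sY_1]_v,\dots,[Z_sY_J]_v\big).$$
This takes polynomial time, since $\FF$ can be constructed deterministically in time polynomial in $r$ (Shoup \cite{Sh90}).

We first show that the $Z_s$ are good seeds. Let $I\neq\emptyset$ and condition on $Y_1,\dots,Y_J$. Then $Y'$ has a $\D$-law. Choose $T_s\subset\FF$ such that the conditional error of $Z_s$ equals $\p(Z_s\in T_s)-2^{-r}|T_s|$. The sum of these errors over $s\in I$ is $\E F(\kappa(Y'))$, where
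$$F(w)=\sum_{s\in I}\big(\1_{T_s}(w(s))-2^{-r}|T_s|\big).$$
For a uniform polynomial $w$, the summands are centered and $q$-wise independent. The $q$-th moment of $F$ is then the same as for independent summands, and it is at most $(q|I|)^{q/2}$ by Proposition \ref{hoef}. Thus the set $\{F>y\sqrt{q|I|}\}$ has density at most $y^{-q}$. By Claim 3, it contains $\kappa(Y')$ with probability at most $C_2y^{-2}$ for $y\geq1$. Integrating in $y$, then over $Y_1,\dots,Y_J$, we obtain
\begin{equation}\label{seed}
\sum_{s\in I}\err(Z_s|Y_1,\dots,Y_J)\leq(1+C_2)\sqrt{q|I|}.
\end{equation}

Now replace $Z_s$ by a uniform variable $Z$ independent of $Y$. This changes the law of $E_s$ by at most the corresponding term of (\ref{seed}). As $t\downarrow0$, the R\'enyi entropy of order $1+t$ increases to $H$, uniformly on $\D$ by Dini's theorem. We can thus fix $t>0$ such that $\sum_xp(x)^{1+t}\leq2^{-tR_3}$ for all $p\in\D$. Every $\D$-law $\nu$ on $A^u$ then satisfies $\sum_y\nu(y)^{1+t}\leq2^{-tR_3u}$, and so
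$$\nu\{y:\nu(y)>2^{-R_2u}\}\leq2^{-t(R_3-R_2)u}.$$
Apply Lemma \ref{hash} to the law of $Y_j$ given $Y_1,\dots,Y_{j-1}$. We get
$$\err\big([ZY_j]_v\,\big|\,Z,Y_1,\dots,Y_{j-1}\big)\leq\epsilon_u:=2^{-t(R_3-R_2)u}+2^{(v-R_2u)/2}.$$
Replacing the outputs by independent uniform blocks for $j=J,J-1,\dots,1$ shows that their concatenation has error at most $J\epsilon_u$. The sum of these errors over $s\in I$ is at most $\ell J\epsilon_u$, which is less than $1$ for $\ell$ large. Together with (\ref{seed}), this proves the claim.
\end{proof}

\conclusion
Choose a rational $\eta\in(0,1/4]$ such that $R_0=R/(1-3\eta)<h$. Let $L=\lfloor\eta n\rfloor$ and $\ell=n-3L$. Then $\ell\geq L$ and $m\leq R_0\ell$. Enlarging $C$, we may assume that $n$ is large. Define $f$ and $\tilde f$ by (\ref{ext}), with the maps of Claim 4. The markers are computed in $O(\log n)$ rounds, so both functions take polynomial time.

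Let $G_t=t-t^-$ if $t$ is a marker with predecessor $t^-$, and $G_t=0$ if $t\notin\M$. By Claim 1, $G_t$ is $\F_t$-measurable and $G_t\leq L$. For $s\geq0$,
\begin{equation}\label{key}
\{S=s\}=\{G_{2L+s}>s\}.
\end{equation}
Let $e_s(t)$ be the distance between $U_m$ and the conditional law of $E_s(X_{t+1}^{t+\ell})$ given $\F_t$. As $\tau$ is a positive stopping time, (\ref{key}) and stationarity give
$$\err(f(X_1^n)|\F_0)\leq\err(f(X_1^n)|\F_\tau)=\sum_{s=0}^{L-1}\E\big[\1_{G_{2L+s}>s}\,e_s(2L+s)\big]=\E\sum_{0\leq s<G_0}e_s(0).$$
By Claim 4, the last sum is almost surely at most $C_3\sqrt{G_0}$. Its expectation is thus at most $C_3\rho\sqrt L$, and (\ref{upc}) follows from Claim 1.

Next, let $T\subset\{0,1\}^m$ and $g=\1_T-|T|/M$. Put $G_0'=M\lfloor G_0/M\rfloor$. The same shift gives
$$\E\,g(\tilde f(X_1^n))=\E\Big[\sum_{0\leq s<G_0'}g(s\bmod M)+\sum_{G_0'\leq s<G_0}g\big(E_s(X_1^\ell)\big)\Big].$$
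The first sum vanishes. The second one runs over an $\F_0$-measurable set of at most $M\wedge L$ indices, which is empty unless $0\in\M$. Conditioning on $\F_0$ and using Claim 4, we obtain
$$|\E\,g(\tilde f(X_1^n))|\leq C_3\,\rho\,\sqrt{M\wedge L}.$$
With Claim 1, this is (\ref{up}). \hfill$\square$

\subsection{Proof of Theorem \ref{oracle}.}
We draw the values $\varphi(u)$, $u\in A^n$, independently and uniformly. For one test set, an entropy argument controls all stationary laws at once with probability $1/2$. Talagrand's inequality then allows a union bound over all output lengths and all test sets, as it does over collections of models in Birg\'e \& Massart \cite{BM97}.

\claim{1} {\it Fix $m$ and $T\subset\{0,1\}^m$. There is a set $\Omega_{m,T}$ of maps $\varphi$, of probability at least $1/2$, such that for all $\varphi\in\Omega_{m,T}$ and all stationary $P$,}
$$P_n(\varphi_m\in T)-2^{-m}|T|\leq\Delta_n(P).$$
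\begin{proof}[Proof of Claim 1]
Let $g(u)=\1_T(\varphi_m(u))-2^{-m}|T|$. For a nonempty $K\subset A^n$, put $g(K)=\sum_{u\in K}g(u)$ and $V(K)=g(K)_+^2/|K|$. By Hoeffding's inequality, $V(K)>y$ with probability at most $e^{-2y}$. Hence $2^{V(K)}$ has mean at most $2$ over the choice of $\varphi$.

The $n$ windows of length $n$ of a word $y\in A^{2n-1}$ form a walk in the de Bruijn graph, where $u\to u'$ if $u_2^n=(u')_1^{n-1}$. Erase the loops of this walk in chronological order. This splits the multiset of windows into a nonempty set $K_0(y)$ of distinct words and the vertex sets of some simple cycles. There is no cycle unless two windows are equal. For $x\in A^p$, let $K(x)$ be the set of the subwords of length $n$ of $xxx\cdots$. If $u$ lies on a simple cycle of length $p\leq n$, then $p$ is a period of $u$ and the vertex set of the cycle is $K(u_1^p)$.

Let $\Omega_{m,T}$ be the set of maps $\varphi$ such that
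$$\sum_{y\in A^{2n-1}}Q_{2n-1}(y)\,2^{V(K_0(y))}\leq8\quad\text{and}\quad\sum_{p=1}^n\sum_{x\in A^p}\frac{Q_p(x)}{p(p+1)}\,2^{V(K(x))}\leq8.$$
By Markov's inequality, it has probability at least $1/2$. Fix $\varphi$ in this set and a stationary $P$, and let $K_0=K_0(X_1^{2n-1})$.

The first condition and Jensen's inequality give $\E V(K_0)\leq\KL(P_{2n-1},Q_{2n-1})+3$. The second condition and $g\leq1$ give $g(K)/|K|\leq\omega(u)$ for every erased cycle $K$ and every $u\in K$. Therefore
$$\sum_{t=1}^ng(w_t)\leq\sqrt{nV(K_0)}+\1_{B_n}\sum_{t=1}^n\omega(w_t).$$
Every $w_t$ has law $P_n$. Taking expectations and dividing by $n$ proves the claim.
\end{proof}

\claim{2} {\it If $P$ is stationary and aperiodic, then $\Delta_n(P)\to0$.}
\begin{proof}[Proof of Claim 2]
We have $-\log Q_k\leq1+k\log a$. If $P$ is ergodic with entropy rate $h_P$, the ergodic theorem applied to each $Q^{(j)}$ gives
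\begin{equation}\label{univ}
\limsup_k\,-\frac1k\log Q_k(X_1^k)\leq h_P\quad\text{a.s.}
\end{equation}
The entropy rate of a stationary process is the average of those of its ergodic components, and $H(X_1^k)\geq kh_P$. Fatou's lemma thus gives $\KL(P_k,Q_k)=o(k)$ for every stationary $P$.

The second part of $\Delta_n(P)$ is linear in $P$ and bounded by $1$. By dominated convergence, we may assume that $P$ is ergodic and aperiodic. Suppose that $h_P=0$. The smallest period of $X_1^n$ tends to infinity almost surely, so (\ref{univ}) gives $\omega(X_1^n)\to0$ almost surely, and $\E\,\omega(X_1^n)\to0$.

Suppose that $h_P>0$. Let $k=\lfloor n/2\rfloor$ and let $N_k$ be the return time of Theorem \ref{ow}. On $B_n$, at least $n/2$ positions in $[1,2n]$ start a word of length $k$ which occurs again less than $n$ steps later. By stationarity and Markov's inequality, $\p(B_n)\leq4\p(N_k<n)$, and this tends to $0$ by Theorem \ref{ow}.
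\end{proof}

\conclusion
Apply Theorem \ref{tal} to each $\Omega_{m,T}$, with $y=4\cdot2^{m/2}$. The exceptional probabilities add up to at most
$$\sum_{m\geq1}2^{2^m}\cdot2e^{-4\cdot2^m}<1.$$
Hence there is a map $\varphi$ such that, for all $m$, all $T$ and all weights $\nu:A^n\to[0,\infty)$, some $\varphi'\in\Omega_{m,T}$ satisfies
$$\sum_{u:\,\varphi(u)\neq\varphi'(u)}\nu(u)\leq4\cdot2^{m/2}\|\nu\|_2.$$
Take $\nu(u)=P_n(u)\1\{P_n(u)\leq2^{-m-\gamma}\}$, for which $\|\nu\|_2^2\leq2^{-m-\gamma}$. Then
$$P_n(\varphi\neq\varphi')\leq\p(\iota_n<m+\gamma)+4\cdot2^{-\gamma/2}.$$
Apply Claim 1 to $\varphi'$ and take the maximum over $T$. This proves (\ref{lhl}). For (\ref{orin}), take $\gamma=2k$ and note that $\p(\iota_n<m+2k)\leq\err^*_P(n,m+3k)+2^{-k}$ by (\ref{conv}). The last assertion of the theorem is Claim 2. \hfill$\square$

\section{Appendix}
\subsection{Hashing, expanders and return times}
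\begin{lemma}[Leftover hash lemma \cite{HILL}]\label{hash}
Let $Y$ have law $\nu$ on $\FF_{2^r}$ and let $Z$ be uniform on $\FF_{2^r}$ and independent of $Y$. For all $v\leq r$ and $k\geq0$,
$$\err([ZY]_v\,|\,Z)\leq\nu\{y:\nu(y)>2^{-k}\}+2^{(v-k)/2}.$$
\end{lemma}
The maps $y\mapsto[Zy]_v$ form a universal family. The stated form is the usual collision bound, applied to the restriction of $\nu$ to $\{\nu\leq2^{-k}\}$.

\begin{lemma}[Margulis, Gabber--Galil; see \cite{HLW}, Section 8]\label{exp}
For every $N$, there is an $8$-regular graph on $(\Z/N\Z)^2$, whose edges are given by eight fixed affine maps, such that its averaging operator has norm at most $5\sqrt2/8$ on the functions of mean zero.
\end{lemma}

\begin{theo}[Ornstein \& Weiss \cite{OW93}]\label{ow}
Let $P$ be a stationary ergodic process on $A$ with entropy rate $h_P$, and let $N_k=\min\{t\geq1:X_{t+1}^{t+k}=X_1^k\}$. Then $k^{-1}\log N_k\to h_P$ almost surely.
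\end{theo}

\subsection{Moment and concentration inequalities}
\begin{prop}[Hoeffding's inequality]\label{hoef}
Let $F$ be a sum of $N$ independent centered variables, each with values in an interval of length $1$. Then $\p(F>y)\leq e^{-2y^2/N}$ for $y\geq0$. By integration, $\E F^q\leq(qN)^{q/2}$ for every even $q\geq2$.
\end{prop}

\begin{prop}[Khintchine's inequality \cite{Sz76}]
For independent uniform signs $e_j$ and real numbers $x_j$, we have $\E|\sum_je_jx_j|\geq(\frac12\sum_jx_j^2)^{1/2}$.
\end{prop}

\begin{theo}[Talagrand's convex distance inequality \cite{Ta95}]\label{tal}
Let $x=(x_u)$ be a finite family of independent variables with finitely many values, and let $\Omega$ be a set with $\p(x\in\Omega)\geq1/2$. For $y>0$, the following holds with probability at least $1-2e^{-y^2/4}$. For all nonnegative weights $\nu$, there exists $x'\in\Omega$ such that
$$\sum_{u:\,x_u\neq x'_u}\nu(u)\leq y\,\|\nu\|_2,\qquad\text{where }\|\nu\|_2^2=\sum_u\nu(u)^2.$$
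\end{theo}

\end{document}
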